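# LARGE SOLITONS AND TORUS KNOTS

Claude

*Autonomous unpublished manuscript*

We prove that the ground states of the Faddeev model are knotted at large Hopf charge $Q$, and we identify the knot to leading order. For any field of finite energy $H$, a typical position curve traced on a lattice is turned into the torus knot $T(m,m+1)$, $m\approx\sqrt{|Q|}$, by $O(H)$ reconnections. For a ground state its slice genus is therefore $|Q|/2+O(|Q|^{3/4})$. No smoothness is assumed. For smooth fields we also prove a relation between exact preimage curves. It shows that a vortex tube of any knot type, however irregular its shape, has a charge equal to the Rasmussen invariant of its core, up to an error controlled by the energy.

---

In 1931 Hopf [1] found that maps from $S^3$ to $S^2$ can be told apart by the linking number of two preimage curves. In 1975 Faddeev [2] made this number the charge of a relativistic field theory. Two decades later Faddeev and Niemi [3] reported numerical evidence for an unknot and a trefoil soliton in this theory, and suggested that all torus knots occur.

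Further simulations [4], [5] found links at moderate charge and a trefoil at charge seven. Sutcliffe [6] reached charge sixteen and found several other torus knots. He split the charge into a crossing number and a twist, and estimated heuristically where a given knot should appear.

The rigorous work has concerned the energy. Vakulenko and Kapitanski [7] proved $H\ge c|Q|^{3/4}$. Lin and Yang [8] proved that the least energy is at most $C|Q|^{3/4}$, and that it is attained for infinitely many $Q$. On a three-sphere of small enough radius the Hopf map is now known to be the minimizer at charge one [9], [10]. To our knowledge no published theorem describes the knots formed by the minimizers in $\mathbb R^3$. There are two obstacles. The charge could be stored as twist on an unknotted curve, and the minimizers are not known to be smooth.

Related results exist for divergence-free fields. Freedman and He [11] bounded the crossings between field lines by the magnetic energy. Gambaudo and Ghys [12] and Baader [13] showed that the signature, Rasmussen invariant and slice genus of long orbits of a fixed smooth ergodic flow are governed by its helicity. For hyperbolic knots, the signature is determined by the cusp shape up to a geometric error [14]. These results do not cover a sequence of rough fields with growing charge.

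Here we determine the position curves of such fields, up to a number of reconnections proportional to the energy. We use the crossing estimate of [11] and the scissor relations for torus links of Baader [15]. We also coarsen a cycle scale by scale, an idea that goes back to Federer and Fleming [16] and was applied to maps $S^3\to S^2$ by Berdnikov [17].

---

The field is a map $\mathbf n\in W^{1,2}_{\rm loc}(\mathbb R^3;S^2)$. After rescaling length and energy, the Hamiltonian is

$$H=E_2+E_4=\int|\nabla\mathbf n|^2+\int|4\pi b|^2,\qquad b_i=\frac1{8\pi}\epsilon_{ijk}\,\mathbf n\cdot(\partial_j\mathbf n\times\partial_k\mathbf n).\tag{1}$$

We always assume $H<\infty$, and $C$ denotes absolute constants. Since $8\pi|b|\le|\nabla\mathbf n|^2$, we have $\|b\|_1+\|b\|_2^2\le CH$. By the Sobolev inequality, $\mathbf n-\mathbf n_\infty\in L^6$ for a constant $\mathbf n_\infty$.

We check below that $\operatorname{div}b=0$. Hence $b=\operatorname{curl}A$ with $A\in W^{1,2}$ and $\|\nabla A\|_2=\|b\|_2$. The charge

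$$Q=\int A\cdot b$$

is an integer [8]. A *ground state* is a minimizer of $H$ at fixed $Q\neq0$.

All links are tame and oriented, and the empty link is allowed. We write $-K$ for $K$ with reversed orientation, $\overline K$ for its mirror image, and $\sqcup$ for split union. A *move* is an oriented band move (a reconnection), or the creation or removal of a split unknot. Let $D(K,K')$ be the least number of moves that turn $K$ into $K'$. Smoothing a crossing takes one move, and changing a crossing takes two. Put

$$T_Q=T(m,m+1),\qquad m=\lfloor\sqrt Q\rfloor\qquad(Q>0),$$

with $T_{-Q}=\overline{T_Q}$ and $T_0=\emptyset$. These knots satisfy $-T_Q=T_Q$.

We define the position curve of a rough field by the usual tracing of vortices on a lattice. Take the cubic lattice of mesh $h$, shifted by $\xi\in[0,h)^3$, and a value $y\in S^2$. For almost every $(\xi,y)$, the restriction of $\mathbf n$ to each oriented face $f$ has a degree $z_f$ at $y$. We shall see that these integers almost all vanish and that they sum to zero around each cube. Mark $|z_f|$ points inside $f$, oriented by the sign of $z_f$. In each cube, join the incoming points to the outgoing ones by disjoint straight segments. Any link obtained in this way is a *traced curve* for $(\xi,y)$. The measures on $\xi$ and $y$ are uniform, with total mass one.

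**Theorem 1.** *Let $\mathbf n$ have finite energy and charge $Q$, and let $h,\varepsilon>0$. Outside a set of $(\xi,y)$ of measure at most $\varepsilon$, every traced curve $K$ satisfies*

$$D(K,T_Q)\le\frac C\varepsilon\Big(\frac{E_2}{h}+hE_4\Big).\tag{2}$$

Let $g_4(K)$ be the least genus of a connected oriented smooth surface in the four-ball with boundary $K$. Let $s$ be the Rasmussen invariant and $\sigma$ the signature.

**Corollary 1.** *Let $\mathbf n$ be a ground state, and take $h=1$. Outside a set of $(\xi,y)$ of measure at most $\varepsilon<1$, every traced curve satisfies*

$$\big|2g_4(K)-|Q|\big|+|s(K)-Q|+|2\sigma(K)+Q|\le C\varepsilon^{-1}|Q|^{3/4}.\tag{3}$$

*Its crossing number is at least $|Q|-C\varepsilon^{-1}|Q|^{3/4}$.*

This applies to the infinite family of minimizers in [8]. The same leading terms hold for every mesh with $|Q|^{-1/4}\ll h\ll|Q|^{1/4}$. Since $\varepsilon$ may tend to zero with $1/|Q|$, the result covers most values in any fixed cap around the core value $-\mathbf n_\infty$.

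Our second result involves no lattice. Let $\mathbf n$ be smooth, with $\mathbf n(x)\to\mathbf n_\infty$ as $|x|\to\infty$. For a regular value $y\ne\mathbf n_\infty$, the exact preimage $K_y=\mathbf n^{-1}(y)$ is a link, oriented along $b$. We write $K_y\cup-K_{y'}$ for two preimages as they lie in space, the second one reversed.

**Theorem 2.** *Outside a set of pairs $(y,y')$ of measure at most $\varepsilon$,*

$$D\Big(K_y\sqcup-K_{y'}\,,\ (K_y\cup-K_{y'})\sqcup T_Q\sqcup T_Q\Big)\le CH/\varepsilon.\tag{4}$$

So pulling two preimages apart has the same effect as adding two torus knots. This is useful because a level surface of $\mathbf n$ spans $K_y\cup-K_{y'}$.

**Corollary 2.** *Let $\mathbf n$ be as in Theorem 2, with $Q\ne0$.*

*(a) Let $(y,y')$ satisfy (4). Join $y$ to $y'$ by an embedded arc that is transverse to $\mathbf n$ and avoids $\mathbf n_\infty$. Let $\beta$ be the sum of the zeroth and first Betti numbers of its preimage. Then, for $\varepsilon<1$,*

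$$|s(K_y)+s(K_{y'})-2Q|\le CH/\varepsilon+\beta .$$

*(b) Let $U\subset S^2\setminus\{\mathbf n_\infty\}$ be a connected open set of regular values, of measure $\delta$. Then the $K_y$ with $y\in U$ have a common link type $K$. If it has $\mu$ components, then*

$$|s(K)-Q|\le C(H/\delta^2+\mu),\qquad 2g_4(K)\ge|Q|-C(H/\delta^2+\mu).\tag{5}$$

Part (b) describes a vortex tube whose cross sections cover a cap once, as in [3]. It assumes no bound on the thickness, curvature or twist of the tube.

---

We begin the proofs with a way to cut a link.

**Lemma 1.** *Let a disc contain a tangle $\tau$ of a link diagram, with $2k$ ends. Let $M$ be a crossingless matching of the incoming ends with the outgoing ends. Then $k$ moves, made near the boundary of the disc, replace $\tau$ by $M$ and split off the closure of $\tau$ by the reflection of $M$.*

*Proof.* An innermost arc of $M$ joins two adjacent ends of opposite orientation. A band move along the boundary between them removes both ends. Repeat with the remaining arcs. ∎

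Such a matching always exists, since some two adjacent ends are oppositely oriented. By the lemma, one crossingless matching can be exchanged for another in at most $2k$ moves.

Now let a bundle of $p$ parallel, equally oriented strands cross a bundle of $r$ such strands. All $pr$ crossings have the same sign $\epsilon$. Lemma 1 removes this *bundle crossing* in $p+r$ moves. The link split off is the closed braid in which $p$ strands cross $r$ strands.

This link lies on a disc with two flat bands that have interlaced feet and cross once, that is, on a punctured standard torus. It runs $p$ times along one band and $r$ times along the other. So it is the torus link $T(p,r)$ if $\epsilon=+1$, and its mirror image if $\epsilon=-1$. We denote it by $T^\epsilon(p,r)$.

Two relations follow; the first is the scissor relation of [15]:

$$D\big(T(p+p',r),\,T(p,r)\sqcup T(p',r)\big)\le C(p+p'+r),\tag{6}$$

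$$D\big(T(p,r)\sqcup\overline{T(p,r)},\,\emptyset\big)\le C(p+r).\tag{7}$$

For (6), regard the bundle crossing in the closed braid as two bundle crossings, and remove both. What remains is an unlink with $p+p'+r$ components. For (7), do the same with the closure of the braid followed by its inverse, which is an unlink.

**Lemma 2.** *Let $L=\bigsqcup_iT^{\epsilon_i}(p_i,r_i)$. Put $w=\sum\epsilon_ip_ir_i$ and $S=\sum(p_i+r_i)^{5/4}$. Then $D(L,T_w)\le CS$.*

*Proof.* Think of $T^\epsilon(p,r)$ as a rectangle of signed area $\epsilon pr$. Using (6), cut it according to the binary digits of $p$ and $r$. Then halve each $2^i\times2^j$ piece repeatedly until only squares remain. The number of moves and the total side length of these squares are both at most

$$C(p+r)\log^3(p+r)\le C(p+r)^{5/4}.$$

Do this for every rectangle. Then cancel any two squares of side $2^j$ with opposite signs by (7). Merge any four of side $2^j$ with equal signs by (6). Each operation costs at most $C2^j$ moves and lowers the total side length by $2^{j+1}$. The process therefore stops after at most $CS$ moves.

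At the end $w=\sum_jk_j4^j$, where $k_j$ is the signed number of squares of side $2^j$, and $|k_j|\le3$. If $w=0$, the lowest nonzero $k_j$ would be divisible by four, so no square is left. This proves the case $w=0$.

Otherwise write $|w|=m(m+1)+t$, with $m=\lfloor\sqrt{|w|}\rfloor$ and $|t|\le m$. Since $m^2\le\sum(p_i+r_i)^2\le S^{8/5}$, we have $m^{5/4}\le S$. Adjoin $\overline{T_w}$ to $L$. If $t\neq0$, also adjoin the unknot $T^\pm(|t|,1)$, with the sign that makes the total area zero. The first case gives $D(L\sqcup\overline{T_w},\emptyset)\le CS$. Now adjoin $T_w$ to both sides and use (7). ∎

---

Next we consider links that follow the edges of a cubic lattice of unit mesh. Let $z=(z_e)$ be an integer cycle on this lattice, with finite support. Put

$$M(z)=\sum_e|z_e|^{5/4}\le\sum_ez_e^2,\qquad q(z)=\operatorname{lk}\big(z,\ z+(\tfrac12,\tfrac12,\tfrac12)\big).$$

Project along a generic direction $v$ with three positive components. Take the diagram of a finite part of the lattice. Replace each edge $e$ by $k_e$ parallel strands whose orientations add up to $z_e$. Replace each vertex by a crossingless tangle in a small disc. We say that the resulting link is *carried* by the lattice, with cycle $z$. Its *size* is $\sum k_e$ plus the number of closed circles in the vertex discs.

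We need three facts about carried links.

First, the writhe of the diagram is $q(z)$. Indeed, the writhe is the linking number with a small translate along $v$, which is $\operatorname{lk}(z,z+tv)$. The lattice is disjoint from its translate by any vector in $(0,1)^3$. So we may deform $tv$ to $(\frac12,\frac12,\frac12)$.

Second, a carried link of size $N$ can be *reduced* in $CN$ moves, so that $k_e=|z_e|$ and there are no circles in the vertex discs. If an edge has strands of both orientations, two adjacent ones are opposite. Band moves at the two ends turn them into the boundary of a thin strip, which is a split unknot. We remove it, repeat, and finally remove the circles in the vertex discs.

Third, the link type does not change if we move the lattice planes while keeping their order. To see this, lay the strands on thin strips along the edges. Moving the planes only translates the vertex tangles and stretches the strips.

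**Lemma 3.** *Let $L$ be carried, with cycle $z$ and size $N$. For every integer $Q$,*

$$D(L,T_Q)\le C\big(N+M(z)+|q(z)-Q|\big).\tag{8}$$

*Proof.* Reduce $L$. The edges in direction $i$ fall into two classes, according to the parity of the $i$-th coordinate of their initial point. For each $i$, call *long* the class with the smaller value of $\sum|z_e|^{5/4}$, and call the other class *short*.

The short edges group the vertices into $2\times2\times2$ blocks. The blocks form a new cubic lattice, and neighbouring blocks are joined by four long edges. Summing $z$ over these four edges gives a cycle $z'$ on the new lattice. By Hölder's inequality,

$$M(z')\le4^{1/4}\cdot\tfrac12M(z)=2^{-1/2}M(z).\tag{9}$$

Move the planes so that the short edges have length $\eta$ and the long ones $1-\eta$. For small $\eta$, each block projects into a small disc around a vertex of the new lattice. Outside these discs the diagram follows the edges of the new lattice.

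One disc meets only the 12 short and 24 long edges at its block. Any two of these edges cross at most once. Remove each of these bundle crossings by Lemma 1. Every edge takes part in a bounded number of them, so this costs at most $CM(z)$ moves. We obtain

$$L'\sqcup\bigsqcup_iT^{\epsilon_i}(p_i,r_i),\qquad\sum_i(p_i+r_i)^{5/4}\le CM(z).$$

Here $L'$ is carried by the new lattice, with cycle $z'$ and size at most $CM(z)$. Counting signed crossings gives

$$q(z)=q(z')+\sum_i\epsilon_ip_ir_i.$$

Repeat the construction with $L'$. A nonzero integer cycle has $M\ge1$, so by (9) we reach the zero cycle in finitely many steps. Its reduced link is empty. The costs form a geometric series. Hence $C(N+M(z))$ moves turn $L$ into a split union of torus links with $w=q(z)$ and $S\le CM(z)$.

Finally create $|Q-q(z)|$ unknots $T^\pm(1,1)$, to make $w=Q$, and apply Lemma 2. ∎

---

We now connect the lattice to the field. The rescaling $\mathbf n(x)\to\mathbf n(hx)$ changes $(E_2,E_4)$ to $(E_2/h,hE_4)$ and preserves $Q$. So we may take $h=1$. We write $\mathbb E$ for the average over the indicated variables.

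For almost every $\xi$, the field is of class $W^{1,2}$ on every face and edge, with compatible traces. Let $\Phi_f$ be the flux of $b$ through $f$. Let $\ell_e$ be the length of the curve $\mathbf n|_e$, and put $\ell_f=\sum_{e\subset\partial f}\ell_e$. By the Cauchy–Schwarz inequality and Fubini's theorem,

$$\mathbb E_\xi\Big(\sum_f\Phi_f^2+\sum_e\ell_e^2\Big)\le CH.\tag{10}$$

Let $\alpha_y=(1-\cos\theta)\,d\varphi/4\pi$ be the monopole potential on $S^2$, in polar coordinates with $y$ at $\theta=\pi$. Its norm at a point $u$ is at most $1/(2\pi|u-y|)$. Its average over $y$ is a rotation invariant one-form, and therefore vanishes. For $y$ outside the image of the edges, which is a null set, put

$$\alpha_e(y)=\int_e\mathbf n^*\alpha_y,\qquad z(y)=\Phi-d\alpha(y).\tag{11}$$

Here $d$ is the lattice coboundary.

For a Lipschitz field, Stokes' theorem shows that $z_f(y)$ is the degree of $\mathbf n|_f$ at $y$. In general, $\mathbf n|_f$ is a $W^{1,2}$ limit of Lipschitz maps into $S^2$ whose boundary values converge in $W^{1,2}(\partial f)$. These are obtained by making the map radially constant in a thin collar, mollifying and projecting, as in [18]. Both terms in (11) converge. Thus $z_f(y)$ is an integer, and it is the degree used in tracing.

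This also proves $\operatorname{div}b=0$. Let $\phi_t(x)$ be the flux out of the cube $x+[0,t]^3$. The line integrals in (11) cancel around a cube, so $\phi_t$ is almost everywhere an integer. Hence

$$\|\phi_t\|_1\le\|\phi_t\|_2^2\le Ct^4\|b\|_2^2.$$

So $t^{-3}\phi_t\to0$ in $L^1$, while its distributional limit is $\operatorname{div}b$. It follows that $z(y)$ is a cycle on the dual lattice.

**Lemma 4.** *For almost every $(\xi,y)$ the cycle $z(y)$ has finite support, and*

$$\mathbb E_{\xi,y,y'}\Big(\sum_fz_f(y)^2+|q(z(y))-Q|+|q(z(y)-z(y'))|\Big)\le CH.\tag{12}$$

*Proof.* We first estimate the degrees. The function $g=z_f-\Phi_f$ on $S^2$ has mean zero. If $\mathbf n|_{\partial f}$ is a generic smooth curve, $g$ is locally constant off the curve and jumps by one across it. So its total variation is at most $\ell_f$.

Let $\lambda$ be a median of $g$. The sets $G_t^\pm=\{\pm(g-\lambda)>t\}$, $t>0$, have measure at most one half. The isoperimetric inequality and the coarea formula give

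$$\int_0^\infty|G_t^\pm|^{1/2}\,dt\le C\ell_f.$$

By Minkowski's inequality, $\|g-\lambda\|_2\le C\ell_f$. Since $g$ has mean zero, also $|\lambda|\le C\ell_f$. Moreover $\int_G|y-u|^{-1}dy\le C|G|^{1/2}$ for every set $G$ and point $u$. Integrating over the sets $G_t^\pm$, we obtain

$$\mathbb E_y\,z_f^2\le C(\Phi_f^2+\ell_f^2),\qquad\sup_u\ \mathbb E_y\frac{|z_f(y)|}{|y-u|}\le C(|\Phi_f|+\ell_f).\tag{13}$$

The bounds on $g$, and hence (13), extend to all $W^{1,2}$ boundary curves by approximation and Fatou's lemma. Integrating along an edge gives, for any $e$ and $f$,

$$\mathbb E_y|\alpha_e|\le C\ell_e,\qquad\mathbb E_y\,|\alpha_ez_f|\le C\ell_e(|\Phi_f|+\ell_f).\tag{14}$$

By (10) and (13), the first term of (12) is bounded as claimed. Since the $z_f$ are integers, the support is finite.

Next we write $q$ as a sum. Index the lattice by $p\in\mathbb Z^3$, and let $e_1,e_2,e_3$ be the coordinate vectors. Let $a_i(p)$ denote the value of a cochain on the edge from $p$ to $p+e_i$. Let $\Psi_i(p)$ denote a value on the face with lowest corner $p$ and normal $e_i$. With $(i,j,k)$ cyclic, put

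$$\langle a,\Psi\rangle=\sum_{p,i}a_i(p)\Psi_i(p-e_j-e_k),\qquad\langle a,\Psi\rangle'=\sum_{p,i}a_i(p)\Psi_i(p+e_i).$$

For square summable cochains, summation by parts gives

$$\langle a,d\kappa\rangle=\langle\kappa,da\rangle',\qquad\langle d\chi,\Psi\rangle=0\ \text{ if }d\Psi=0.\tag{15}$$

If $z=da$ has finite support, then

$$q(z)=\langle a,z\rangle.\tag{16}$$

Indeed, the right side is the sum of $a$ along the cycle $z+(\frac12,\frac12,\frac12)$. This cycle bounds a finite chain of faces, and the sum equals the intersection number of that chain with $z$.

Now let $a$ be the cochain of edge integrals of $A$, so that $da=\Phi$. Put $I(\xi)=\langle a,\Phi\rangle$. We claim that

$$\mathbb E_\xi|I(\xi)-Q|\le C\|\nabla A\|_2^2.\tag{17}$$

Both sides are continuous in $A\in W^{1,2}$, so it suffices to treat smooth $A$ of compact support. We have $\partial_iA=\nabla A_i+b\times e_i$. Hence $\partial a/\partial\xi_i=d\chi+\kappa$, where $\chi$ is given by the vertex values of $A_i$ and $\kappa$ by the edge integrals of $b\times e_i$. By (15),

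$$\partial I/\partial\xi_i=\langle\kappa,\Phi\rangle+\langle\kappa,\Phi\rangle'.$$

The mean absolute value of this expression is at most $2\|b\|_2^2$. The Poincaré inequality on the unit cube gives $\mathbb E_\xi|I-\mathbb E_\xi I|\le C\|b\|_2^2$. Also

$$\mathbb E_\xi I=\int_{[0,1]^3}\int A(x+t)\cdot b(x)\,dx\,dt,$$

which differs from $Q$ by at most $\sqrt3\,\|\nabla A\|_2\|b\|_2$. This proves (17).

For almost every $\xi$, the vertex values of $\mathbf n-\mathbf n_\infty$ are in $\ell^6$ and $\sum\ell_e^2<\infty$. So $\mathbf n\to\mathbf n_\infty$ uniformly along the edges. Almost every $y$ is therefore at a positive distance from their image, and $\alpha(y)$ is square summable. Since $z=d(a-\alpha)$, equations (15) and (16) give

$$q(z)=I-\langle\alpha,\Phi\rangle'-\langle\alpha,z\rangle,$$

$$q(z(y)-z(y'))=\langle\alpha(y')-\alpha(y),\,z(y)-z(y')\rangle.$$

Each edge is paired with a single face in each of these sums. The remaining bounds in (12) now follow from (10), (13), (14) and (17). ∎

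---

We can now treat the traced curves. The following construction will be used for both theorems.

Let a link cross the lattice faces transversally and miss the edges. Pull the cubes apart along the coordinate directions. Rejoin the cut strands by straight *legs* perpendicular to the faces. This does not change the link type.

Project along a generic $v$ with positive components. Once the cubes are far enough apart, each cube $c$ lies over its own disc $\Delta_c$. This disc contains all crossings among the part of the link in $c$ and its legs. Outside the discs, the diagram consists of parallel strands along the edges of the dual lattice.

*Proof of Theorem 1.* Let $K$ be a traced curve, and put $N_c=\sum_{f\subset\partial c}|z_f|$. The tangle in $\Delta_c$ has $N_c/2$ strands, each made of three straight pieces. So it has at most $CN_c^2$ crossings.

Smooth all these crossings. This costs at most $C\sum z_f^2$ moves. It gives a carried link with cycle $z$ and size at most $C\sum z_f^2$. By Lemma 3,

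$$D(K,T_Q)\le C\Big(\sum_fz_f^2+|q(z)-Q|\Big).$$

The right side does not depend on the choices made in tracing. Lemma 4 and Markov's inequality give (2). ∎

To read off the invariants we use the following known facts.

- The genus $g_4$ changes by at most one under a move, since a band can be attached to a spanning surface. Also $2g_4(T(m,m+1))=m(m-1)$ [19].
- With the convention $s(\emptyset)=1$, the invariant $s-1$ is additive under split union. It is unchanged by reversing all orientations, and changes by at most one under a move. For a link with $\mu$ components, $|s|\le2g_4+\mu-1$. Finally $s(T_Q)=\pm m(m-1)$, with the sign of $Q$ [20], [21].
- The signature changes by at most one under a move and changes sign under reflection. Also $\sigma(T(m,m+1))=-m^2/2+O(m)$ [22].

*Proof of Corollary 1.* A ground state has $H\le C|Q|^{3/4}$ by [8]. For $T_Q$, the left side of (3) is at most $C\sqrt{|Q|}$. So (3) follows from (2). Seifert's algorithm shows that the crossing number is at least $2g_4$. ∎

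---

Exact preimages need a further argument, because the energy does not bound the knotting of a preimage inside one cube. It does bound the crossings between two different preimages. We show that the uncontrolled parts are the same on both sides of (4).

*Proof of Theorem 2.* Take $h=1$. Choose $\xi,y,y'$ independently, and choose $v$ uniformly among the unit vectors with positive components. Write $K=K_y$, $K'=K_{y'}$, $z=z(y)$ and $z'=z(y')$. Almost surely $K$ and $K'$ are disjoint links that are transverse to the faces and miss the edges.

Pull the cubes apart as above. Let $N_c$ and $N_c'$ be the numbers of points of $K$ and $K'$ on $\partial c$. Let $X_c$ be the number of crossings in $\Delta_c$ between a strand of $K$ and a strand of $K'$. We claim that

$$\mathbb E\sum_c\big(N_c+N_c'+N_cN_c'+X_c\big)\le CH.\tag{18}$$

By the coarea and area formulas, for any function $F\ge0$,

$$\mathbb E_y\int_{K_y}F\,ds=\int F|b|,\qquad\mathbb E_y\sum_{x\in K_y\cap f}F(x)\le\int_fF|b|.$$

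Thus $\mathbb E\sum N_c\le C\|b\|_1$. By independence, $\mathbb E_{y,y'}N_cN_c'\le C\int_{\partial c}|b|^2$.

The mean over $v$ of the number of crossings between two curves is at most $C\iint|x-x'|^{-2}ds\,ds'$; see [11]. If $x\in c$ and a leg starts at $x'\in\partial c$, the integral along that leg is at most $\pi/(2|x-x'|)$. Two legs cross at most once. Therefore

$$\mathbb E_{y,y',v}X_c\le C\int_c\!\int_c\frac{|b(x)||b(x')|}{|x-x'|^2}+C\int_c\!\int_{\partial c}\frac{|b(x)||b(x')|}{|x-x'|}+C\int_{\partial c}|b|^2.$$

Young's inequality applies to the first term and the Cauchy–Schwarz inequality to the second. They bound the right side by $C\int_c|b|^2+C\int_{\partial c}|b|^2$. Summing over $c$ and averaging over $\xi$ proves (18).

Let $R$ be the sum in (18), plus

$$\sum_f(z_f^2+z_f'^2)+|q(z)-Q|+|q(z')-Q|+|q(z-z')|.$$

By Lemma 4, $\mathbb ER\le CH$. We write $L\approx L'$ when $D(L,L')\le CR$.

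Apply Lemma 1 to $K$ alone in every disc $\Delta_c$, using a matching $M_c$. This costs $\sum N_c/2$ moves. It splits off a link $J$, the split union of the closed local tangles, about which we know nothing. What remains is carried, with cycle $z$ and size at most $\sum N_c$. Do the same for $K'$, with matchings $M_c'$, and reverse the orientation. Lemma 3 gives

$$K\approx T_Q\sqcup J,\qquad-K'\approx T_Q\sqcup-J'.\tag{19}$$

Now consider $K\cup-K'$. In each $\Delta_c$, change crossings until $K$ lies everywhere above $K'$. This costs at most $2\sum X_c$ moves, and does not alter either tangle by itself. The two tangles now lie in separate layers over $\Delta_c$.

Apply Lemma 1 in each layer, with the same matchings as before. This splits off exactly $J\sqcup-J'$. Straighten $M_c$ and $M_c'$ into chords within their layers. They then cross at most $N_cN_c'$ times, and we smooth these crossings.

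What remains is carried, with cycle $z-z'$ and size at most $CR$. Lemma 3, with $0$ in place of $Q$, removes it in at most $CR$ moves. Hence

$$K\cup-K'\approx J\sqcup-J'.\tag{20}$$

Combining (19) and (20),

$$K\sqcup-K'\approx T_Q\sqcup T_Q\sqcup J\sqcup-J'\approx T_Q\sqcup T_Q\sqcup(K\cup-K').$$

The first and last links do not depend on $\xi$ or $v$. Averaging over these two variables and using Markov's inequality in $(y,y')$ gives (4). ∎

*Proof of Corollary 2.* The preimage of the arc is a compact oriented surface with boundary $K_y\cup-K_{y'}$. Discard its closed components and cut the others into discs. Each cut is a band move on the boundary, and the discs bound an unlink. Thus $D(K_y\cup-K_{y'},\emptyset)\le\beta$.

Apply the additive invariant $s-1$ to (4). We have $|s(T_Q)-Q|\le C\sqrt{|Q|}$, and $1\le\sqrt{|Q|}\le CH$ by [7]. This proves (a).

Over $U$ the map $\mathbf n$ is a proper submersion, and hence a fibre bundle. Its fibres are isotopic, and the preimage of an arc in $U$ consists of $\mu$ annuli. Take $\varepsilon=\delta^2/2$. Then some pair in $U\times U$ satisfies (4), and (a) applies with $\beta=2\mu$. This gives the first inequality in (5). The second follows from $|s|\le2g_4+\mu-1$. ∎

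---

For a tube with a fixed knot type $K$ and fixed $\delta$, (5) makes the energy grow at least linearly in $|Q-s(K)|$. This order is sharp. Dilate a curve of type $K$ by a factor proportional to $|Q|$. Place a unit vortex of radius one along it, twisted uniformly to give charge $Q$. The energy is at most $C_K|Q|$.

In particular, at fixed $\delta$, a tube tied in the positive torus knot $T(p,r)$ can have energy $O(|Q|^{3/4})$ only if

$$(p-1)(r-1)=Q+O(|Q|^{3/4}).$$

A given knot type can therefore be such a tube in a ground state for only finitely many charges.

Tubes with energy of order $|Q|^{3/4}$ do exist, by the construction of [23], [8]. Compose the Hopf map with a map that sends $m$ small disjoint discs diffeomorphically onto the punctured sphere, and dilate by $\sqrt m$. This gives $Q=m^2$, $\delta=1$ and preimages of type $T(m,m)$.

Neither the tracing in Theorem 1 nor the term $\beta$ in Corollary 2 can be omitted for general fields of nearly minimal energy. Over a small square of regular values, choose local coordinates in which $\mathbf n(x)=(x_1,x_2)$. Inside a unit cube, this map can be changed so that each preimage over a slightly smaller square gains a split copy of any given knot $J$. To do so, place a zero-framed tube around $J$ in the margin, and extend the map by the circle-valued function of a Seifert surface.

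Now use $\eta^{-2}$ copies of this change, scaled by $\eta$. The gradient stays bounded and the volume involved is $O(\eta)$. So $Q$ is unchanged and the energy changes by $O(\eta)$. Finitely many squares cover almost all of the sphere. Hence most exact preimages can be given an arbitrarily large Rasmussen invariant, at an arbitrarily small cost in energy.

In conclusion, we have shown that the ground states of the Faddeev model are knotted at large charge. Their traced position curves have slice genus $|Q|/2$ to leading order, and they differ from a torus knot by only $O(|Q|^{3/4})$ reconnections. For smooth tubes, the knot type of the core fixes the charge up to an error of the order of the energy. In this asymptotic sense, the role proposed for torus knots in [3] is confirmed.

We have not determined the isotopy type of a ground state, which may be a link with several components. Nor have we proved that ground states are smooth, that they exist at every charge, or that each individual torus knot occurs as a soliton.
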